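\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Univ}{{\rm Univ}}
\newcommand{\Rat}{{\rm RatCurves}}

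\title[Isotropic VMRT by two blowups]{Prescribing isotropic varieties of minimal rational tangents by two blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang proved that a smooth projective variety isotropic for a vector-valued antisymmetric form is the variety of minimal rational tangents (VMRT) of a family of minimal rational curves on a complex manifold, tangent to a distribution whose Levi tensor is the given form. We give a short proof, which obtains the manifold from an open subset of projective space by two blowups with smooth centers. The manifold is therefore quasi-projective, and it can also be taken projective. This answers a question left open by Hwang.
\end{abstract}

\maketitle

\section{Introduction}

{\bf Convention}
\begin{itemize}
\item[1.] Varieties are irreducible complex algebraic varieties.
\item[2.] $\BP V$ is the space of lines through $0$ in a vector space $V$. For $S \subset \BP V$, we put $S^+ = \{ w \in V \setminus \{0\} \mid [w] \in S\}$. If $S$ is smooth and $w \in S^+$, we abbreviate the tangent space $T_w S^+ \subset V$ to $T_w$. It contains $w$ and depends only on $[w]$.
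\end{itemize}

\bigskip
This paper concerns the realization of a given projective variety as a variety of minimal rational tangents. We use the terminology of \cite{Hw22}.

\begin{definition}\label{d.mrc}
Let $X$ be a smooth quasi-projective variety of dimension $n$. Let $\sK$ be an irreducible component of the space $\Rat(X)$ of rational curves on $X$ (Definition II.2.11 of \cite{Ko}), and let $\mu: \Univ_{\sK} \to X$ be the evaluation map of its universal family.
\begin{itemize}
\item[(i)] $\sK$ is a {\em family of minimal rational curves} if, for some open set $O \subset X$, the set $\mu^{-1}(O)$ is nonempty and proper over $O$.
\item[(ii)] The {\em VMRT} $\sC_x \subset \BP T_x X$ consists of the tangent directions at $x$ of the members of $\sK$ that pass through $x$ and are immersed there.
\item[(iii)] A {\em distribution} on a Zariski-open set $X^o \subset X$ is a subbundle $D \subset TX^o$. Its {\em Levi tensor} at $x$ is the map $\wedge^2 D_x \to T_x X/D_x$ induced by the bracket of vector fields. The family $\sK$ is {\em subordinate to} $D$ if $\sC_x \subset \BP D_x$ for general $x$.
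\item[(iv)] A rational curve with normalization $f: \BP^1 \to X$ is {\em unbendable} if $f^*TX \cong \sO(2) \oplus \sO(1)^{\oplus d} \oplus \sO^{\oplus (n-1-d)}$ for some $d \geq 0$.
\end{itemize}
\end{definition}

\begin{question}\label{q.basic}
Given a linear map $\omega: \wedge^2 \W \to \U$, which smooth projective varieties $S \subset \BP \W$ occur as the VMRT of a family of minimal rational curves subordinate to a distribution with Levi tensor $\omega$?
\end{question}

Call $S$ {\em $\omega$-isotropic} if $\omega(T_w, T_w) = 0$ for all $w \in S^+$. By a result of Hwang and Mok, this condition is necessary (\cite{HM98}; see Theorem 1.4 of \cite{Hw22}). The main result of \cite{Hw22}, Theorem 1.5 there, is that it is sufficient when arbitrary complex manifolds $X$ are allowed. We prove that result in the following stronger form.

\begin{theorem}\label{t.main}
For any linear map $\omega: \wedge^2 \W \to \U$ and any $\omega$-isotropic smooth projective variety $S \subset \BP \W$, there are a smooth quasi-projective variety $X$, a distribution $D$ on a nonempty Zariski-open set $X^o \subset X$, and a family $\sK$ of minimal rational curves on $X$ subordinate to $D$, with the following property. At every $x \in X^o$ there are isomorphisms $D_x \cong \W$ and $T_x X/D_x \cong \U$ that carry the Levi tensor to $\omega$ and $\sC_x \subset \BP D_x$ to $S \subset \BP \W$.
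\end{theorem}

The starting point is the following known case.

\begin{example}\label{e.flat}
Let $\U = 0$. Blow up $\BP(\C \oplus \W)$ along the copy of $S$ in the hyperplane at infinity. The lines meeting $S$ then give minimal rational curves with VMRT $S$ (Example 5.6 of \cite{Hw12}).
\end{example}

The introduction of \cite{Hw21} notes that it is unclear how to generalize this blowup to $\U \neq 0$, and the earlier proofs go by other routes. In \cite{Hw21}, Legendrian submanifolds are realized using the symplectic geometry of distributions. In \cite{Hw22}, Hwang considers the horizontal lines with direction in $S$ on the metabelian group $\G = \W \oplus \U$. He finds a tensor decomposition of a distribution on the space of these lines and uses it to build a $\BP^1$-bundle. He then extends a foliation across a section of this bundle by the Hartogs theorem, and glues local leaf spaces to get a partial compactification of $\G$.

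We keep Hwang's group and lines, and show that the blowup does generalize. An affine line $t \mapsto (x + tw, u + tv)$ in $\W \oplus \U$ is one of his lines exactly when
$$ w \in S^+ \quad \mbox{ and } \quad v = \tfrac{1}{2}\, \omega(x,w). $$
The first condition says that the line meets a cone over $S$ at infinity. Once this cone is blown up, the point at infinity of the line records $x$ modulo $T_w$, in addition to $[w:v]$. By isotropy, this is enough to evaluate $\omega(x,w)$. So the second condition has also become an incidence condition, and we blow up once more.

Whether $X$ can be quasi-projective is left open in \cite{Hw22}, where the question is raised in connection with Problem 6.3 of \cite{Hw12}. Theorem 1.9 of \cite{Hw22} does produce a projective $X$, but its curves are only shown to be unbendable. Our proof gives projectivity and minimality together.

\begin{theorem}\label{t.projective}
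In Theorem \ref{t.main}, the variety $X$ can be chosen projective.
\end{theorem}

The tools are standard. Cutting down a family of rational curves by incidence conditions on a tower of blowups is a known device in integral geometry (see \cite{BG}), and the operation in Lemma \ref{l.blowup} is an affine modification in the sense of \cite{KZ}. The dimension count in Proposition \ref{p.criterion} follows the last step of Hwang's proof. No result of \cite{Hw22} is used to prove the two theorems. We quote two basic facts on spaces of rational curves and, for Theorem \ref{t.projective} only, resolution of singularities.

Section \ref{s.lines} reduces the problem to completing the horizontal lines to curves of anticanonical degree $\dim S + 2$. Section \ref{s.blowup} achieves this by two blowups. Section \ref{s.proof} deduces the two theorems and, as a supplement, describes $X$ as an equivariant partial compactification of $\G$.

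\section{Horizontal lines and a criterion for minimality}\label{s.lines}

Fix $\omega$ and $S$ as in Theorem \ref{t.main}, and put
$$ m = \dim \W, \quad r = \dim \U, \quad n = m + r, \quad d = \dim S. $$

\begin{definition}\label{d.lines}
Let $\G$ be the affine space $\W \oplus \U$.
\begin{itemize}
\item[(i)] For $w \in \W$, let $\xi_w$ be the vector field $\xi_w(x,u) = (w, \frac{1}{2} \omega(x,w))$ on $\G$. These fields span a distribution $D \subset T\G$ complementary to $0 \oplus \U$. For $g \in \G$, we identify $D_g$ with $\W$ by $\xi_w(g) \leftrightarrow w$, and $T_g \G/D_g$ with $\U$.
\item[(ii)] Let $B = \G \times S^+$, a smooth variety. For $b = (g,w) \in B$ with $g = (x,u)$, the {\em horizontal line} $f_b: \C \to \G$ is
$$ f_b(t) = g + t\, \xi_w(g) = \big(x + tw, \ u + \tfrac{t}{2}\, \omega(x,w)\big). $$
Define $F: B \times \C \to \G$ by $F(b,t) = f_b(t)$. Extensions of these maps to $t = \infty$ will also be denoted by $f_b$ and $F$.
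\end{itemize}
\end{definition}

The Levi tensor of $D$ is $\omega$ at every point, because
\begin{equation}\label{e.Levi}
[\xi_w, \xi_{w'}] = \big(0, \ \tfrac{1}{2}\omega(w,w') - \tfrac{1}{2} \omega(w',w)\big) = (0, \omega(w,w')).
\end{equation}

For a smooth quasi-projective variety $X$ of dimension $n$, let $\Hom_{\rm bir}(\BP^1, X)$ be the scheme of morphisms $\BP^1 \to X$ that are birational onto their images. We recall two facts from \cite{Ko}, Theorems II.1.7 and II.2.15. (When $X$ is not projective, one works in a projective closure and keeps the open set of curves that avoid the boundary.)
\begin{itemize}
\item[(R1)] If $H^1(\BP^1, f^*TX) = 0$, then $\Hom_{\rm bir}(\BP^1, X)$ is smooth of dimension $n + \deg f^*TX$ at the point $f$.
\item[(R2)] Let $\sH$ be the normalization of an irreducible component of the scheme $\Hom_{\rm bir}(\BP^1, X)$. The quotients of $\sH$ and $\sH \times \BP^1$ by the free action of $\Aut(\BP^1)$ are an irreducible component $\sK$ of $\Rat(X)$ and its universal family, with $\mu[f,t] = f(t)$. In particular, $\Univ_{\sK}$ is a variety of dimension $\dim \sH - 2$.
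\end{itemize}

\begin{proposition}\label{p.criterion}
Let $X$ be a smooth quasi-projective variety containing $\G$ as a Zariski-open subset. Suppose that $F$ extends to a morphism $B \times \BP^1 \to X$ with $\deg f_b^* TX = d+2$ for all $b \in B$. Then the curves $f_b(\BP^1)$ belong to a family $\sK$ of minimal rational curves whose VMRT at every $g \in \G$ is $S \subset \BP \W = \BP D_g$.
\end{proposition}

\begin{proof}
Since $F((g,w),0) = g$, differentiating $F$ with respect to $g$ gives global sections of $f_b^*TX$ that span its fiber at $t=0$. So this bundle has no line bundle summand of negative degree, and $H^1(\BP^1, f_b^*TX) = 0$. By (R1), the morphism $b \mapsto f_b$ sends the irreducible variety $B$ into the smooth locus of $\Hom_{\rm bir}(\BP^1,X)$. It therefore lands in a single component, of dimension $n+d+2$, and lifts to the normalization of that component. Let $\sK$ be the family given by (R2). Then $\mu^{-1}(\G) \subset \Univ_{\sK}$ is irreducible of dimension $n+d$.

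Since $f_{(g,\lambda w)}(t) = f_{(g,w)}(\lambda t)$ for $\lambda \in \C^{\times}$, we have a well-defined morphism
$$ j: \G \times S \to \mu^{-1}(\G), \qquad j(g,[w]) = [f_{(g,w)}, 0]. $$
It is injective, because the marked curve $j(g,[w])$ determines the point $g$ and the tangent direction $[\xi_w(g)]$. It is proper, because $\mu \circ j$ is the projection $\G \times S \to \G$ and $S$ is projective. Its image is thus closed of dimension $n+d$, so $j$ is surjective.

It follows that $\mu^{-1}(A) = j(A \times S)$ is compact for every compact $A \subset \G$. Hence $\sK$ is a family of minimal rational curves, with $O = \G$. It also follows that the members of $\sK$ through $g \in \G$ are exactly the curves $f_{(g,w)}(\BP^1)$ with $w \in S^+$. These meet $\G$ in affine lines with directions $\xi_w(g)$, so $\sC_g = S$.
\end{proof}

\section{Two blowups determined by an isotropic submanifold}\label{s.blowup}

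\begin{definition}\label{d.model}
A {\em model} is a pair $(M,H)$ of a smooth quasi-projective variety $M$ and a smooth hypersurface $H \subset M$ with $M \setminus H = \G$, such that $F$ extends to a morphism $B \times \BP^1 \to M$ and each $f_b$ meets $H$ transversally at $t = \infty$. Its {\em endpoint map} $e: B \to H$ is $e(b) = f_b(\infty)$. Its {\em degree} is $\deg f_b^*TM$, which is independent of $b$ because $B$ is connected.
\end{definition}

We use the coordinate $\tau = 1/t$ at $\infty \in \BP^1$.

\begin{lemma}\label{l.blowup}
Let $(M,H)$ be a model of degree $\delta$, and let $Z \subset H$ be a smooth closed subvariety, of codimension $c$ in $H$, that contains $e(B)$. Let $M'$ be the blowup of $M$ along $Z$ with the strict transform of $H$ removed. Let $H' \subset M'$ be what remains of the exceptional divisor, namely the set of normal directions to $Z$ that are not tangent to $H$. Then $(M',H')$ is a model of degree $\delta - c$. Its endpoint map sends $b$ to the normal direction given by the velocity of $f_b$ at $\tau = 0$.
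\end{lemma}

\begin{proof}
Clearly $M'$ is smooth and quasi-projective, and $M' \setminus H' = \G$. (If $c=0$, then $M' = M$.) Near a point of $Z$, choose coordinates $(h, y_1, \ldots, y_c, z)$ with $H = \{h=0\}$ and $Z = \{h = y_1 = \cdots = y_c = 0\}$. The part of $M'$ over this chart has coordinates
$$ (h, \ y_1/h, \ldots, y_c/h, \ z), $$
in which $H' = \{h = 0\}$.

The functions $y_i \circ F$ are divisible by $\tau$, since $e(B) \subset Z$. The function $h \circ F$ is $\tau$ times a unit, by transversality. So the quotients $(y_i/h) \circ F$ are regular along $\tau = 0$, and $F$ lifts to a morphism to $M'$ with the stated endpoints. The lifted curves are transversal to $H' = \{h=0\}$. Finally, the Jacobian determinant of the projection $\pi: M' \to M$ in these coordinates is $h^c$, so $K_{M'} = \pi^* K_M + c H'$. Each lifted curve has intersection number $1$ with $H'$, so the degree drops by $c$.
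\end{proof}

\begin{proposition}\label{p.model}
There is a model of degree $d+2$.
\end{proposition}

\begin{proof}
Let $M_0 = \BP(\C \oplus \W \oplus \U) \setminus \BP \U$, with $\G$ embedded by $(x,u) \mapsto [1:x:u]$, and let $H_0 = M_0 \setminus \G = \{[0:w:v] \mid w \neq 0\}$. For $b = ((x,u),w)$ we have
\begin{equation}\label{e.infinity}
f_b(1/\tau) = \big[\, \tau \, : \, w + \tau x \, : \, \tfrac{1}{2}\omega(x,w) + \tau u \, \big].
\end{equation}
Thus $(M_0,H_0)$ is a model. Its degree is $n+1$, since the curves are lines in $\BP^n$.

\medskip
{\em First blowup.} By (\ref{e.infinity}), all endpoints lie in
$$ Z_0 = \{ [0:w:v] \mid w \in S^+, \ v \in \U \}, $$
a smooth closed subvariety of codimension $m-1-d$ in $H_0$. Lemma \ref{l.blowup} gives a model $(M_1,H_1)$ of degree $n+1-(m-1-d) = r+d+2$.

The affine tangent space of $Z_0$ at $[0:w:v]$ is $0 \oplus T_w \oplus \U$, so the normal directions at this point form $\BP(\C \oplus \W/T_w)$. A direction not tangent to $H_0$ is spanned by a unique vector $(1, \bar{x})$ with $\bar{x} \in \W/T_w$. Hence
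$$ H_1 = \{ ([w:v], \bar{x}) \mid w \in S^+, \ v \in \U, \ \bar{x} \in \W/T_w \}. $$
Regard $[w:v]$ as the point $[w] \in S$ together with the linear map $\C w \to \U$ that sends $w$ to $v$. Then $H_1$ is the total space of the vector bundle $\sE \oplus \sQ$ on $S$, where
$$ \sE_{[w]} = \Hom(\C w, \U) \quad \mbox{ and } \quad \sQ_{[w]} = \W/T_w. $$
The $\tau$-derivative of the vector in (\ref{e.infinity}) is $(1,x,u)$. So the endpoint map of $M_1$ is
\begin{equation}\label{e.endpoint}
e_1((x,u),w) = \big( [w : \tfrac{1}{2}\omega(x,w)], \ x \bmod T_w \big).
\end{equation}

\medskip
{\em Second blowup.} Isotropy gives $\omega(T_w, w) = 0$. Therefore
$$ x \bmod T_w \ \longmapsto \ \tfrac{1}{2}\, \omega(x, \cdot)|_{\C w} $$
is a well-defined homomorphism of vector bundles $\sQ \to \sE$. Its graph $Z_1$ is a smooth closed subvariety of $H_1$, of codimension ${\rm rank}\, \sE = r$, and $Z_1 = e_1(B)$ by (\ref{e.endpoint}). Lemma \ref{l.blowup} applied to $Z_1$ gives a model $(M_2,H_2)$ of degree $d+2$.
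\end{proof}

\section{Proof of Theorems \ref{t.main} and \ref{t.projective}, and the boundary of $\G$}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Take $X = M_2$ from Proposition \ref{p.model}, with $X^o = \G$ and $D$ as in Definition \ref{d.lines}. The Levi tensor is $\omega$ by (\ref{e.Levi}). Proposition \ref{p.criterion} gives a family $\sK$ of minimal rational curves whose VMRT at every $g \in \G$ is $S \subset \BP D_g$. In particular, $\sK$ is subordinate to $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.projective}]
By \cite{Hi}, the smooth quasi-projective variety $M_2$ is a Zariski-open subset of a smooth projective variety $X$. The curves $f_b(\BP^1)$ lie in $M_2$, so $\deg f_b^*TX = d+2$. Thus Proposition \ref{p.criterion} applies to $X$ as well.
\end{proof}

Both theorems are now proved. We add that the construction also yields the partial compactification in Theorem 4.2 of \cite{Hw22}. Give $\G$ the metabelian group law
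$$ (x,u) \cdot (x',u') = \big(x+x', \ u+u'+\tfrac{1}{2}\omega(x,x')\big), $$
with identity $o = (0,0)$. Then $f_{(g,w)}(t) = g \cdot (tw,0)$.

\begin{proposition}\label{p.boundary}
The model $(M_2,H_2)$, with endpoint map $e_2$, has the following properties.
\begin{itemize}
\item[(i)] Every $f_b(\BP^1)$ is a smooth unbendable rational curve.
\item[(ii)] Left translation extends to an action of $\G$ on $M_2$.
\item[(iii)] The fiber of $H_2 \to S$ over $[w]$ is the $\G$-orbit of $e_2(o,w)$, and the stabilizer of this point is $T_w \oplus 0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $b = (g,w)$. The map $f_b$ embeds $\C$ in $\G$ and is transversal to $H_2$ at $\infty$, so it is an embedding. Write $f_b^*TM_2 = \bigoplus \sO(a_i)$. We have seen that $a_i \geq 0$ and $\sum a_i = d+2$. Differentiating $F$ with respect to $w$, in a direction $w' \in T_w$, gives a section that vanishes at $t=0$ and has derivative $\xi_{w'}(g)$ there. So at least $\dim T_w = d+1$ of the $a_i$ are positive. One of them is at least $2$, because ${\rm d} f_b: \sO(2) \to f_b^*TM_2$ is nonzero. This forces the unbendable splitting type.

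(ii) Let $\gamma$ be a left translation or the group automorphism $\epsilon(x,u) = (-x,u)$. It is an affine map whose linear part preserves $\U$ and induces $\pm{\rm Id}$ on the quotient $\W$. So it acts on $M_0$, preserving $H_0$, $Z_0$ and the fibers of $Z_0 \to S$, and it lifts to $M_1$. Since $\gamma \circ f_{(g,w)} = f_{(\gamma(g), \pm w)}$, it preserves $Z_1 = e_1(B)$. Thus the actions of $\G$ and $\epsilon$ lift to $M_2$, and
\begin{equation}\label{e.equivariant}
\gamma(e_i(g,w)) = e_i(\gamma(g), w) \quad \mbox{ for } i = 1,2.
\end{equation}

(iii) By (\ref{e.endpoint}) and (\ref{e.equivariant}), $\G$ acts transitively on the fiber of $Z_1 \to S$ over $[w]$, with stabilizer $T_w \oplus \U$.

We claim that $\U$ acts simply transitively on each fiber of $H_2 \to Z_1$. For a nonzero linear form $\lambda$ on $\W$, consider the chart $\{[h:x:v] \mid \lambda(x) = 1\}$ of $M_0$. An element $u \in \U$ acts there by $v \mapsto v + hu$, fixing $h$ and $x$. The equations of $Z_0$ do not involve $v$. So the part of $M_1$ over this chart is a product $Y \times \U$, on which $u$ acts by the same formula. Locally, $Z_1 = \{h = 0, \ v = \varphi\}$ for a $\U$-valued function $\varphi$ on $Y$. The coordinate $(v - \varphi)/h$ on the fibers of $H_2 \to Z_1$ is translated by $u$, which proves the claim.

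Hence $\G$ is transitive on the fiber of $H_2 \to S$ over $[w]$, and the stabilizer of $e_2(o,w)$ is the graph of a map $\psi: T_w \to \U$. This stabilizer is preserved by the inversion $(x,u) \mapsto (-x,-u)$, and also by $\epsilon$ because of (\ref{e.equivariant}). So $-\psi(x) = \psi(-x) = \psi(x)$, that is, $\psi = 0$.
\end{proof}

\begin{remark}
The manifold $\X$ in Theorem 4.2 of \cite{Hw22} is, as a set, the disjoint union of $\G$ and the coset spaces $\G/(T_w \oplus 0)$, $[w] \in S$. Its complex structure is defined so that $F$, extended by sending $((g,w),\infty)$ to the coset of $g$, is a surjective submersion $B \times \BP^1 \to \X$. Proposition \ref{p.boundary} gives a bijection $\X \to M_2$ compatible with the two extensions of $F$. This bijection is therefore holomorphic, hence biholomorphic. So for projective $S$, Hwang's manifold is itself quasi-projective.
\end{remark}

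\end{document}
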